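\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\se}{\widehat{\mathrm{se}}}

\title{Jackknife inference after imputation for arbitrary\\ asymptotically linear analyses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubin's rules generally miss the repeated-sampling variance after reference-based imputation. The delete-one jackknife is a deterministic alternative. However, it has been justified only for linear or smooth analyses, and with complete data it fails for statistics as simple as the median. We prove that averaging over imputations removes this failure. For a smooth parametric imputation model, possibly misspecified and uncongenial, the jackknife is consistent for \emph{every} analysis that is asymptotically linear in mean square if and only if the fraction of missing information is bounded away from zero over all functions of the analysed record. The pseudo-values then recover the influence function. A more general theorem covers logistic regression and shows that any positive dropout rate makes the jackknife consistent for quantiles. The condition on the missing information can always be enforced at no first-order cost. For quantiles and for discrete outcomes, the procedure needs no random sampling.
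\end{abstract}

\section{Introduction}

Reference-based imputation completes the outcomes of subjects who stop an intervention by borrowing from the control group \cite{CRK}. The imputation and analysis models are then uncongenial \cite{Meng}, and Rubin's variance need not be the repeated-sampling variance. Wolbers et al.\ \cite{W} proposed to impute conditional means, apply an analysis of covariance (ANCOVA), and jackknife the whole procedure. Their estimate equals the average over infinitely many random imputations, and their inference has no Monte Carlo error. They note that their justification requires an analysis which is linear in the outcomes, and that this obstructs extensions to binary and count data. Trials also report odds ratios, rank statistics and medians, and reference-based models for non-normal outcomes are being developed \cite{BLM}.

Current frequentist methods work with the particular form of the analysis. They include sandwich estimators for estimating equations \cite{RW,Yu}, an adjusted jackknife for imputed survey means \cite{RS}, a one-step estimator for mean outcomes \cite{Nordland}, and a weighted bootstrap that covers quantile effects \cite{DI}. The ordinary bootstrap is widely recommended \cite{BH,vHB}, but it needs regularity conditions of its own. The delete-one jackknife appears to be the least promising candidate for a general method, because it is inconsistent for the sample median \cite{Efron79}. The established remedies delete many subjects at a time \cite{SW,LEV}. In practice they make the result depend on a choice of subsets.

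In this article we show that no remedy is needed once enough information is missing. The average over imputations is a smooth function of the observed data even when the analysis is not. We find the exact condition under which this makes the delete-one jackknife valid for all mean-square asymptotically linear analyses (Theorem~\ref{t:iff}). It follows from a general result which allows the analysis to be rough wherever imputation adds noise, provided that it is stable elsewhere (Theorem~\ref{t:main}). No differentiability, estimating equation or known influence function is required.

That averaging smooths an estimator is familiar from bagging \cite{Efron14,PMS}. Assumption-free stability bounds are known for bagging \cite{SBW} and for more general ensembles \cite{BS}. Our basic inequality is of this type, and builds on the tensorization of noise operators \cite{OD} and the ideas of Efron and Stein \cite{ES}. The additional difficulty is that the noise comes from a fitted model which changes in every jackknife replicate. To our knowledge, neither the characterization nor the consistency of the delete-one jackknife for imputed quantiles has been established before.

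\section{Imputation and jackknife method}

The procedure has three steps. An imputation model is fitted. The analysis is averaged over the fitted imputation distribution. Both steps are then repeated with each subject left out.

\subsection{Data and imputation model}

The trial has $n$ independent subjects in finitely many groups $a$, usually the treatment arms or the arms crossed with strata. The group sizes $n_a$ are fixed and $n_a/n\to\pi_a>0$. We write $i\in a$, or $a=a(i)$, if subject $i$ is in group $a$. The observed record $O_i$ contains the group, covariates, intercurrent events, missingness pattern and observed outcomes. It has law $P_a$. Nothing is assumed about the mechanism that causes the missing data.

Let $Z_i$ be the part of the completed record that the analysis uses, for example the final outcome. The imputation model is a family of distributions $K_\beta(dz\mid o)$ with $\beta\in\mathbb R^p$. Let $\hat\beta$ be the fitted parameter, $\beta^*$ its limit, and $K=K_{\beta^*}$. Let $\hat\beta_{(-i)}$ be the fit without subject $i$, and $\bar\beta_a$ its mean over $i\in a$.

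Unless stated otherwise, expectations treat the pairs $(O_i,Z_i)$ as independent with $Z_i\mid O_i\sim K(\cdot\mid O_i)$. The law of $Z_i$ in group $a$ is $Q_a$, and $E_a$ denotes expectation in that group. Functions of a record may depend on its group, and all maps are jointly measurable. We make two assumptions about the imputation model.

\begin{itemize}
\item[(A1)] There is a function $b\ge1$ with $E_ab(O)^2<\infty$ such that, for every $o$, the likelihood ratio $\ell_\beta=dK_\beta(\cdot\mid o)/dK(\cdot\mid o)$ exists for real $|\beta-\beta^*|<1/b(o)$. It extends to a holomorphic map from the complex ball of this radius into $L^2(K(\cdot\mid o))$, with $\|\ell_\beta-1\|\le1$.
\item[(A2)] There is a function $\xi$ with $E_a\xi=0$ and $E_a|\xi|^2<\infty$ such that
\begin{gather*}
\hat\beta-\beta^*=\sum_i\frac{\xi(O_i)}{n_{a(i)}}+o_P(n^{-1/2}),\qquad \max_i|\hat\beta_{(-i)}-\hat\beta|=o_P(n^{-1/2}),\\
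\frac1n\sum_a\sum_{i\in a}\big|(n_a-1)(\bar\beta_a-\hat\beta_{(-i)})-\xi(O_i)\big|^2=o_P(1).
\end{gather*}
\end{itemize}

Thus the imputation model is smooth, and the jackknife works for its own parameters. The model need not be correct. Section~\ref{s:app} verifies both assumptions for the usual reference-based methods.

\subsection{Analysis step}

An analysis $T$ is a real function of the completed records, defined for all group sizes and symmetric within groups. We assume that it is asymptotically linear in mean square.

\begin{itemize}
\item[(A3)] There are $\theta$ and $\varphi$, with $E_a\varphi(Z)=0$ and $E_a\varphi(Z)^2<\infty$, such that
\[
T=\theta+\sum_i\frac{\varphi(Z_i)}{n_{a(i)}}+\frac{R}{\sqrt n}.
\]
The analysis $T_{(-i)}$ without subject $i$ has the same expansion, with that group's size reduced by one and remainder $R_{(-i)}/\sqrt n$. Moreover, $r_n^2=\max\{ER^2,\max_iER_{(-i)}^2\}\to0$.
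\end{itemize}

This is required only under the single set of laws $Q_a$, and no rate is imposed on $r_n$. If the imputation assumptions are correct, then $Q_a$ is the true complete-data law and $\theta$ is the estimand. Otherwise $\theta$ is the treatment effect implied by the imputation model.

Define
\[
G(\beta)=\int T(z_1,\dots,z_n)\prod_jK_\beta(dz_j\mid O_j),\qquad \hat\theta=G(\hat\beta).
\]
This is maximum likelihood multiple imputation \cite{vHB} with infinitely many imputations. For an analysis that is linear in the outcomes, it is conditional mean imputation \cite{W}.

\subsection{Resampling-based inference step}

Define $G_{(-i)}$ in the same way from $T_{(-i)}$. Put $\hat\theta_{(-i)}=G_{(-i)}(\hat\beta_{(-i)})$, and let $\bar\theta_a$ be its mean over $i\in a$. The centred pseudo-values and the standard error are
\begin{equation}\label{e:jack}
\hat\psi_i=(n_a-1)(\bar\theta_a-\hat\theta_{(-i)})\quad(i\in a),\qquad
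\se^2=\sum_a\frac{1}{n_a(n_a-1)}\sum_{i\in a}\hat\psi_i^2 .
\end{equation}
This is the usual stratified jackknife. With a single group, and treatment included in the record, it is the formula used in \cite{W}.

\section{Validity of the jackknife}

\subsection{Main results}

The fraction of missing information for the mean of $f(Z)$ is $E_a\Var(f(Z)\mid O)/\Var_af(Z)$. Let $\gamma_0$ be its infimum over groups and nonconstant $f\in L^2(Q_a)$. Then $1-\gamma_0$ is the largest squared maximal correlation between $Z$ and $O$ in any group; compare \cite{LWK}.

Some features of $Z$, such as baseline covariates, may never be missing. For any function $W$ of $Z$, let $\gamma(W)$ be the largest number in $[0,1]$ such that
\begin{equation}\label{e:gap}
E_a\Var(f(Z)\mid O)\ge\gamma(W)\,E_a\Var(f(Z)\mid W)\qquad\text{for all $a$ and all } f\in L^2(Q_a).
\end{equation}
Let $Z_{-j}$ denote all records except the $j$th. The sensitivity of the remainder to $W$ is
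\[
s_n(W)^2=\max_i\sum_{j\ne i}E\big\{E(R_{(-i)}\mid W_j,Z_{-j})-E(R_{(-i)}\mid Z_{-j})\big\}^2 .
\]
Finally, put
\[
\Delta_n^2=\inf_{W:\,\gamma(W)>0}\big\{r_n^2/\gamma(W)+s_n(W)^2\big\}.
\]
The variable $W$ is a device for the proof and is not needed to apply the method. Choosing $W=Z$ gives $\gamma(W)=1$ and the classical requirement that the remainder be smooth. Choosing $W$ constant gives $\gamma(W)=\gamma_0$ and $s_n(W)=0$, so that no smoothness is required.

Write $m(\beta;o)=\int\varphi\,dK_\beta(\cdot\mid o)$ and $m(o)=m(\beta^*;o)$, and define
\[
D=\sum_aE_a\nabla_\beta m(\beta^*;O),\qquad \psi=m+D\xi,\qquad \sigma^2=\sum_aE_a\psi(O)^2/\pi_a ,
\]
where $D$ is a row vector.

\begin{theorem}\label{t:main}
Under (A1)--(A3), $\sqrt n(\hat\theta-\theta)$ converges in law to $N(0,\sigma^2)$. If also $\Delta_n\to0$, then in probability
\[
\frac1n\sum_i\{\hat\psi_i-\psi(O_i)\}^2\to0\qquad\text{and}\qquad n\,\se^2\to\sigma^2 .
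\]
If $\sigma>0$, the normal-theory jackknife intervals and tests therefore have asymptotically exact level.
\end{theorem}

\begin{theorem}\label{t:iff}
Fix the data distribution and a fitted imputation model satisfying (A1) and (A2). Then $n\,\se^2\to\sigma^2$ in probability for every analysis satisfying (A3) if and only if $\gamma_0>0$. If $\gamma_0=0$, some analysis satisfying (A3) has $n\,\se^2\to\infty$ in probability.
\end{theorem}

Complete data with a nonconstant $Z$ have $\gamma_0=0$. The classical failure of the jackknife thus lies on the boundary of a region in which it always works.

\subsection{Proof of Theorem \ref{t:main}}

All function spaces below are complex. Inequality \eqref{e:gap} extends to complex $f$ by separating real and imaginary parts. The letter $C$ denotes constants that do not depend on $n$.

\begin{lemma}\label{l:tensor}
For $j=1,\dots,n$, let $B_j:L^2(\mu_j)\to L^2(\nu_j)$ be linear and let $\Pi_j$ be an orthogonal projection on $L^2(\mu_j)$. Suppose that $\|B_jf\|^2+c\|\Pi_jf\|^2\le\|f\|^2$ for all $f$ and $j$, where $c>0$. Let each operator act on coordinate $j$, and put $B=B_1\cdots B_n$. Then every $R\in L^2(\bigotimes_j\mu_j)$ satisfies
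\[
\|BR\|^2+c\sum_j\|B\Pi_jR\|^2\le\|R\|^2 .
\]
\end{lemma}

\begin{proof}
Put $R_0=R$ and $R_j=B_jR_{j-1}$. Apply the hypothesis with the other coordinates fixed, and integrate. This gives $\|R_{j-1}\|^2-\|R_j\|^2\ge c\|\Pi_jR_{j-1}\|^2$. Operators on different coordinates commute, and each $B_k$ is a contraction. Hence $\|\Pi_jR_{j-1}\|\ge\|B\Pi_jR\|$. Sum over $j$.
\end{proof}

We prove two expansions. First, for each $H>0$,
\begin{equation}\label{e:one}
\sup_{h\in[-H,H]^p}\Big|\sqrt n\{G(\beta^*+h/\sqrt n)-\theta\}-\sqrt n\sum_i\frac{m(O_i)}{n_{a(i)}}-Dh\Big|=o_P(1).
\end{equation}
For the second, let $\beta_1,\dots,\beta_n$ be any real random vectors, with group means $\beta^\bullet_a$, such that
\begin{equation}\label{e:beta}
\max_i|\beta_i-\beta^*|=O_P(n^{-1/2}),\qquad \sum_a\sum_{i\in a}|\beta_i-\beta_a^\bullet|^2=O_P(n^{-1}).
\end{equation}
Let $G_a^\bullet$ be the mean of $G_{(-i)}(\beta_i)$ over $i\in a$. If $\Delta_n\to0$, then
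\begin{equation}\label{e:two}
\frac1n\sum_a\sum_{i\in a}\Big[(n_a-1)\big\{G_a^\bullet-G_{(-i)}(\beta_i)-D(\beta_a^\bullet-\beta_i)\big\}-m(O_i)\Big]^2=o_P(1).
\end{equation}

These imply the theorem. By \eqref{e:one} and (A2), $\hat\theta-\theta=\sum_i\psi(O_i)/n_{a(i)}+o_P(n^{-1/2})$, and the central limit theorem applies. By (A2), $\beta_i=\hat\beta_{(-i)}$ satisfies \eqref{e:beta}. Then \eqref{e:two} and (A2) give the convergence of the pseudo-values. The law of large numbers gives that of $n\,\se^2$.

\paragraph{Step 1: one subject.}
Fix $H$, and put $H'=2H\sqrt p$ and $\chi(o)=H'b(o)/\sqrt n$. For complex $h$ with $|h|\le H'$, and for $\chi(o)<1$, define
\[
A_hf(o)=\int f\,\ell_{\beta^*+h/\sqrt n}\,dK(\cdot\mid o).
\]
The identity theorem gives $A_h1=1$. The Schwarz lemma gives $\|\ell_{\beta^*+h/\sqrt n}-1\|\le\chi(o)$. Two applications of the Cauchy--Schwarz inequality yield
\[
|A_hf|^2\le\big\{|E(f\mid o)|+\chi\Var(f\mid o)^{1/2}\big\}^2\le(1+2\chi^2)\big\{|E(f\mid o)|^2+\tfrac12\Var(f\mid o)\big\}.
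\]
Let $u=1\{\chi<1\}/(1+2\chi^2)$. Fix $W$ with $\gamma(W)>0$, and put $\Pi f=f-E(f\mid W)$. By \eqref{e:gap},
\[
E_a\,u|A_hf|^2\le E_a|f|^2-\tfrac12E_a\Var(f\mid O)\le\|f\|^2-\tfrac12\gamma(W)\|\Pi f\|^2 .
\]
So Lemma~\ref{l:tensor} applies to $B_j=\sqrt u\,A_h:L^2(Q_{a(j)})\to L^2(P_{a(j)})$ with $c=\gamma(W)/2$.

Put $w=\prod_ju(O_j)$. Since $E_ab^2<\infty$, we have $\max_j\chi(O_j)=o_P(1)$ and $\sum_j\chi(O_j)^2=O_P(1)$. Therefore $w>0$ with probability tending to one, and $1/w=O_P(1)$.

\paragraph{Step 2: the remainder.}
Let $A_h^\otimes$ apply $A_h$ in every coordinate. Define $F(h)=A_h^\otimes R$ and $F_i(h)=A_h^\otimes R_{(-i)}$, and let $\bar F_a$ be the mean of $F_i$ over $i\in a$. For real $h$, $F$ and $F_i$ are the imputation averages of the remainders. The lemma and $u\le1$ give
\begin{equation}\label{e:small}
E\,w|F(h)|^2\le r_n^2,\qquad E\,w|\bar F_a(h)|^2\le r_n^2 .
\end{equation}

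Let $\mathcal E_j$ integrate out $Z_j$. For distinct $i,j\in a$, symmetry of the analysis gives $\mathcal E_jR_{(-i)}=\mathcal E_iR_{(-j)}$. Since $A_h1=1$,
\[
F_i-F_j=A_h^\otimes(I-\mathcal E_j)R_{(-i)}-A_h^\otimes(I-\mathcal E_i)R_{(-j)} .
\]
Consequently,
\[
\sum_{i\in a}|F_i-\bar F_a|^2=\frac1{2n_a}\sum_{i,j\in a}|F_i-F_j|^2\le\frac2{n_a}\sum_{i\in a}\sum_{j\ne i}\big|A_h^\otimes(I-\mathcal E_j)R_{(-i)}\big|^2 .
\]
Split $I-\mathcal E_j$ into $\Pi_j$ and $I-\Pi_j-\mathcal E_j$. Multiply by $w$, take expectations and sum over $j$. By the lemma, the first part has total squared norm at most $2r_n^2/\gamma(W)$. By contractivity, the second has total squared norm at most $s_n(W)^2$. The weight $w$ does not depend on $W$, so we may take the infimum over $W$:
\begin{equation}\label{e:energy}
E\,w\sum_{i\in a}|F_i(h)-\bar F_a(h)|^2\le8\Delta_n^2 .
\end{equation}

It remains to make these bounds uniform in $h$. Where $w>0$, the functions $F$ and $F_i$ are almost surely holomorphic near the polydisc $\max_k|h_k|\le2H$. Indeed, each pairs a fixed square-integrable remainder with a product of holomorphic likelihood ratios. For any such holomorphic $g$, Cauchy's formula gives
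\[
\sup_{h\in[-H,H]^p}\{|g(h)|^2+|\nabla g(h)|^2\}\le C\int|g|^2,
\]
where the integral is the average over the torus $|h_1|=\dots=|h_p|=2H$. Apply this to $F$, to $\bar F_a$ and to each $F_i-\bar F_a$. With \eqref{e:small}, \eqref{e:energy} and $1/w=O_P(1)$, we obtain
\[
\sup_h|F|=O_P(r_n),\qquad \sup_h|\nabla\bar F_a|=O_P(r_n),\qquad \sum_{i\in a}\sup_h|F_i-\bar F_a|^2=O_P(\Delta_n^2).
\]
The first bound makes the remainder negligible in \eqref{e:one}.

Now put $h_i=\sqrt n(\beta_i-\beta^*)$, with group mean $h_a^\bullet$. For large $H$, all $h_i$ lie in $[-H,H]^p$ with probability arbitrarily close to one. On that event, by \eqref{e:beta} and $r_n\le\Delta_n$,
\[
\sum_{i\in a}|F_i(h_i)-\bar F_a(h_a^\bullet)|^2\le2\sum_{i\in a}\sup_h|F_i-\bar F_a|^2+2\sup_h|\nabla\bar F_a|^2\sum_{i\in a}|h_i-h_a^\bullet|^2=O_P(\Delta_n^2).
\]
Centring the $F_i(h_i)$ at their own mean can only reduce the left side. The remainder enters $G_{(-i)}(\beta_i)$ as $F_i(h_i)/\sqrt n$. Its contribution to the mean square in \eqref{e:two} is therefore $O_P(\Delta_n^2)$.

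\paragraph{Step 3: the linear term.}
Put $v(o)=\Var(\varphi\mid o)^{1/2}$. By (A1), $m(\beta;o)-m(o)$ is holomorphic and bounded by $v(o)$ on the ball of radius $1/b(o)$. On the ball of half that radius, its first and second derivatives are thus bounded by $Cbv$ and $Cb^2v$. In particular $D$ is finite. Since $\max_jb(O_j)=o_P(\sqrt n)$ and $E_abv<\infty$,
\[
\sup_\beta\Big|\frac1{n_a}\sum_{j\in a}\nabla m(\beta;O_j)-E_a\nabla m(\beta^*;O)\Big|=o_P(1),\qquad
\frac1n\sum_j\sup_\beta|m(\beta;O_j)-m(O_j)|^2=o_P(1),
\]
where the suprema are over $|\beta-\beta^*|\le H'/\sqrt n$. The first relation completes the proof of \eqref{e:one}.

For $i\in a$, the linear part of $G_{(-i)}(\beta)-\theta$ is $\Lambda_a(\beta)-m(\beta;O_i)/(n_a-1)$, where
\[
\Lambda_a(\beta)=\sum_{j\in a}\frac{m(\beta;O_j)}{n_a-1}+\sum_{j\notin a}\frac{m(\beta;O_j)}{n_{a(j)}} .
\]
Uniformly in $i$, the first relation gives $\Lambda_a(\beta_i)-\Lambda_a(\beta_a^\bullet)=\{D+o_P(1)\}(\beta_i-\beta_a^\bullet)$. By \eqref{e:beta}, the error is negligible in \eqref{e:two}. The second relation allows us to replace $m(\beta_i;O_i)$ by $m(O_i)$, whose group mean tends to $E_a\varphi=0$. This proves \eqref{e:two}. \qed

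\subsection{Proof of Theorem \ref{t:iff}}

If $\gamma_0>0$, then $\Delta_n^2\le r_n^2/\gamma_0\to0$ and Theorem~\ref{t:main} applies.

Suppose that $\gamma_0=0$, with the infimum arising in group $a$. Bounded functions are dense in $L^2(Q_a)$. So for each small $\delta>0$ there is a bounded $f$ with mean zero, variance one and $\tau^2=E_a\Var(f\mid O)\le\delta$. Put $\omega=\delta^{-1/2}$. For a sample of size $n$ with $N$ records in group $a$, define
\[
T^\delta=T^0+n^{-1/2}\delta^{1/4}\sin(\omega S),\qquad S=N^{-1/2}\sum_{j\in a}f(Z_j),
\]
where $T^0$ is any analysis with zero remainder. We first keep $\delta$ fixed and study the replicates with $i\in a$, so that $N=n_a-1$.

Let $m_f$, $D_f$ and $\psi_f$ denote $m$, $D$ and $\psi$ for the analysis that averages $f$ in group $a$, and write $\iota=\sqrt{-1}$. For real $\beta$ with $|\beta-\beta^*|\le1/\{2b(o)\}$, Taylor expansion gives
\[
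\log\int e^{\iota\omega f/\sqrt N}\,dK_\beta(\cdot\mid o)=\frac{\iota\omega\,m_f(\beta;o)}{\sqrt N}+e(\beta;o),\qquad
e(\beta;o)=-\frac{\omega^2\Var_\beta(f\mid o)}{2N}+O(n^{-3/2}).
\]
Also $\nabla e=O(b(o)/n)$, because $f$ is bounded and $\|\nabla\ell_\beta\|\le Cb(o)$. The constants in these two bounds depend on $\delta$.

The imputation average of $\sin(\omega S)$ in replicate $i$ is therefore $\operatorname{Im}\exp(\iota\omega U_i+V_i)$, where
\[
U_i=N^{-1/2}\sum_{j\in a\setminus\{i\}}m_f(\hat\beta_{(-i)};O_j),\qquad V_i=\sum_{j\in a\setminus\{i\}}e(\hat\beta_{(-i)};O_j).
\]
Put $V=\sum_{j\in a}e(\bar\beta_a;O_j)$. The bounds on $e$ and (A2) give $V\to-\omega^2\tau^2/2$ in probability and $\sum_{i\in a}|V_i-V|^2=O_P(1/n)$. Put $U=N^{-1/2}\sum_{j\in a}m_f(\hat\beta;O_j)$. By (A2), $\max_i|U_i-U|=o_P(1)$.

The average of $f$ has zero remainder, so Theorem~\ref{t:main} applies to it. It shows that $\sum_{i\in a}(U_i-\bar U)^2\to E_a\psi_f^2$, and that $U$ is asymptotically normal with variance at least $E_a\psi_f^2$. Moreover, $E_am_f^2\ge1-\delta$, and Step~3 gives $|D_f|\le C\sqrt\delta$ with $C$ independent of $f$. Hence $E_a\psi_f^2\ge1/4$ for small $\delta$.

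By a first-order expansion, the centred sum of squares of the replicates of $\delta^{1/4}\sin(\omega S)$ is
\[
\delta^{1/2}\omega^2e^{-\omega^2\tau^2}\cos^2(\omega U)\,E_a\psi_f^2+o_P(1)\ \ge\ \frac{\delta^{-1/2}}{4\mathrm e}\cos^2(\omega U)+o_P(1).
\]
A normal variable $X$ with variance at least $1/4$ satisfies $\Pr(|\cos\omega X|\le t)\le Ct$ for all $\omega\ge1$. Take $t=\delta^{1/8}$. The jackknife standard error of $T^0$ is of order $n^{-1/2}$ and does not depend on $\delta$. The triangle inequality therefore gives constants $c,C>0$ such that, for all small $\delta$, the analysis $T^\delta$ has
\[
\limsup_n\Pr(n\,\se^2\le c\,\delta^{-1/4})\le C\delta^{1/8}.
\]
Now let $\delta$ decrease to zero sufficiently slowly with the size of the analysed sample. The resulting analysis satisfies (A3), since its remainder is $O(\delta^{1/4})$, and it has $n\,\se^2\to\infty$ in probability. \qed

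\subsection{Verifying and enforcing the condition}

The first corollary asks only that some subjects have an imputation distribution which covers the outcome range.

\begin{corollary}\label{c:overlap}
Assume (A1)--(A3). Suppose that for each group there is a measure $\nu$ such that $Q_a\ll\nu$, and such that $K(\cdot\mid o)\ge\nu$ on a set of observed records of positive probability. The conclusions of Theorem~\ref{t:main} hold in either of the following cases.
\begin{itemize}
\item[(a)] The densities $dQ_a/d\nu$ are bounded. In this case $\gamma_0>0$.
\item[(b)] The variables $n^2(T_{(-i)}-T_{(-i)}^{j})^2$ are uniformly integrable for large $n$, where the superscript means that $Z_j$ is replaced by an independent copy.
\end{itemize}
\end{corollary}

\begin{proof}
Let $\rho>0$ be the smallest of the stated probabilities. Put $\mathcal B_t=\{dQ_a/d\nu\le t\}$. Let $W_t$ equal $Z$ outside $\mathcal B_t$ and a fixed extra symbol on $\mathcal B_t$. Then
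\[
E_a\Var(f\mid O)\ge\rho\inf_c\int(f-c)^2d\nu\ge\frac\rho t\inf_c\int_{\mathcal B_t}(f-c)^2dQ_a=\frac\rho tE_a\Var(f\mid W_t).
\]
So $\gamma(W_t)>0$. In case (a), $W_t$ is almost surely constant for large $t$.

In case (b), put $g_j=(I-\mathcal E_j)R_{(-i)}$. The variables $ng_j^2$ are uniformly integrable, by Jensen's inequality and $E_a\varphi^2<\infty$. Since $\mathcal E_jg_j=0$, the integral of $g_j$ over $\mathcal B_t$ is minus its integral over the complement. The Cauchy--Schwarz inequality then gives
\[
E\{E(g_j\mid W_{t,j},Z_{-j})\}^2\le E\big[g_j^21\{Z_j\notin\mathcal B_t\}\big]/Q_{a(j)}(\mathcal B_t).
\]
Hence $\limsup_ns_n(W_t)\to0$ as $t\to\infty$. Letting first $n$ and then $t$ grow shows that $\Delta_n\to0$.
\end{proof}

The second corollary removes every condition on the missingness, and allows any use of baseline covariates. It adds a small amount of subsampling, as in bagging.

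\begin{corollary}\label{c:thin}
Assume (A1) and (A2). Suppose that (A3) holds, with the same $\theta$ and $\varphi$, along every sequence of group sizes with $n_a/n\to\pi_a$. Fix $0<\varepsilon<1$. In each imputation, discard each completed record independently with probability $\varepsilon$ and apply $T$ to the rest. Return zero if the number retained in some group differs from its expectation by more than $n^{2/3}$. Then all conclusions of Theorem~\ref{t:main} hold, with $\psi$ and $\sigma^2$ unchanged.
\end{corollary}

\begin{proof}
Let $Z^\varepsilon$ equal $Z$ if the record is retained, and an extra symbol $\partial$ otherwise. The new imputation model satisfies (A1) with the same $b$. The exceptional event has probability $O(e^{-cn^{1/3}})$. Outside it, the retained group sizes are $(1-\varepsilon)n_a\{1+O(n^{-1/3})\}$. Conditioning on which records are retained shows that (A3) holds with influence function $1\{Z^\varepsilon\ne\partial\}\varphi/(1-\varepsilon)$. This leaves $m(\beta;o)$ unchanged.

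Given any $f$, subtract a constant so that $f(\partial)=0$. Then
\[
E_a\Var(f(Z^\varepsilon)\mid O)\ge\varepsilon(1-\varepsilon)E_af(Z)^2\ge\varepsilon\Var_af(Z^\varepsilon).
\]
Thus $\gamma_0\ge\varepsilon$, and Theorem~\ref{t:main} applies.
\end{proof}

\section{Application}\label{s:app}

\subsection{Standard and reference-based imputation}

Consider a two-arm trial with $n_a=\pi_an+O(1)$. Let the imputation model be a mixed model for repeated measures, combined with missing at random, jump to reference, copy reference, or copy increments in reference \cite{CRK,W}. Assume that outcomes and design variables have finite fourth moments. Assume also that the maximum likelihood or restricted maximum likelihood estimate converges to an interior point with a nonsingular limiting Hessian. The data need not be normal.

Each imputation distribution is normal. Its covariance takes one of finitely many values, each analytic in $\beta$. Its mean is affine in the vector $d$ of design variables and observed outcomes, with coefficients analytic in $\beta$. The normal likelihood ratio is holomorphic in $L^2$ under small changes of mean and covariance. So (A1) holds with $b=C(1+|d|)$. It persists when $Z$ is any function of the completed record, because the likelihood ratio is then replaced by a conditional expectation.

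The likelihood equations depend smoothly on $\beta$, $1/n$, the allocation fractions, and sample averages of products of the data within missingness patterns. By the implicit function theorem, $\hat\beta$ is a smooth function of these last three quantities. A first-order expansion gives (A2).

\subsection{Quantiles and discrete outcomes}

Let $Z$ be the final outcome. Suppose that in each arm it is missing with positive probability, and that its observed values have a continuous density. A set of dropouts with bounded conditional means has imputation densities that all exceed a fixed multiple of a narrow normal density. This supplies $\nu$ in Corollary~\ref{c:overlap}. Also, $Q_a$ has a continuous positive density $q_a$.

Let $T$ be the difference between the sample $\alpha$-quantiles of the two arms, with $0<\alpha<1$. In each arm, the relevant order statistic has the Bahadur representation \cite{Ghosh}
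\[
Z_{(k)}=z_\alpha+\frac1{n_a}\sum_{j\in a}\frac{\alpha-1\{Z_j\le z_\alpha\}}{q_a(z_\alpha)}+o_P(n^{-1/2}),
\]
where $z_\alpha$ is the quantile of $Q_a$. Hoeffding's inequality bounds $\Pr(\sqrt n|Z_{(k)}-z_\alpha|>x)$ by $2e^{-cx^2}$ for $C\le x\le c\sqrt n$. In the far tail, $\Pr(|Z_{(k)}|>x)\le2^n\Pr(|Z|>x)^{cn}$. Each moment of $\sqrt n(Z_{(k)}-z_\alpha)$ is therefore bounded for large $n$, and (A3) follows.

Replacing or deleting one record moves $Z_{(k)}$ by at most the adjacent spacings. Outside an event of exponentially small probability, these are bounded by a constant times uniform spacings. So $n$ times the change has a bounded fourth moment, and Corollary~\ref{c:overlap}(b) applies. \emph{The delete-one jackknife is thus consistent for a difference in medians at any positive dropout rates, although it is inconsistent when there is no dropout.}

No random imputations are needed. Given the observed data, the number $N(t)$ of completed outcomes not exceeding $t$ in an arm is a sum of independent Bernoulli variables. Its distribution is found by convolution, and the imputation average of $Z_{(k)}$ is
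\[
\int_0^\infty\Pr\{N(t)<k\mid O\}\,dt-\int_{-\infty}^0\Pr\{N(t)\ge k\mid O\}\,dt .
\]

Next let $Z$ take finitely many values, as for a responder status, an ordinal scale or a bounded count. Corollary~\ref{c:overlap}(a) applies whenever, in each group, a positive fraction of subjects can be imputed to any of these values. Every analysis satisfying (A3) is then covered. The analysis depends only on the cell counts. For a fixed number of cells, $G(\beta)$ is therefore computable from the imputation probabilities by convolution in polynomial time.

\subsection{Covariate-adjusted analyses}

Smooth regression analyses are covered by the choice $W=Z$. Let $T$ be a coordinate of the minimizer $\hat t$ of $\sum_i\mu(Z_i,t)$ over a compact convex set. Suppose that $\mu$ is convex in $t$, with its first three derivatives uniformly bounded. Suppose also that the population minimizer $t^*$ is interior, with positive definite Hessian $\mathcal H$. Logistic regression with bounded covariates is an example.

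Outside an event of exponentially small probability, $\hat t$ is interior and the sample Hessian is uniformly positive definite near $t^*$. Taylor expansion gives $r_n=O(n^{-1/2})$. Replacing one record changes $\hat t$ by the change in its linear term plus
\[
O\{n^{-1}(|\hat t-t^*|+\|\hat{\mathcal H}-\mathcal H\|+n^{-1})\},
\]
where $\hat{\mathcal H}$ is the sample Hessian at $t^*$. Each remainder thus changes by $O(1/n)$ in $L^2$. Hence $s_n(Z)^2=O(1/n)$ and $\Delta_n\to0$.

A non-smooth regression on continuous baseline covariates can be handled by Corollary~\ref{c:thin}. Alternatively, the pseudo-values provide an ANCOVA for any analysis covered by Theorem~\ref{t:main}. Let the baseline covariates $X$ have the same law in both arms, with a finite nonsingular covariance. Let $\hat B_a$ be the least-squares slope of $\hat\psi_i$ on $X_i$ in arm $a\in\{0,1\}$, and put $\hat C=(n_0\hat B_1-n_1\hat B_0)/n$.

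By Theorem~\ref{t:main}, $\hat C$ converges to the coefficient of the asymptotic projection of $\hat\theta$ on $\bar X_1-\bar X_0$. So $\hat\theta-\hat C^T(\bar X_1-\bar X_0)$ has asymptotic variance at most $\sigma^2$. That variance is consistently estimated by \eqref{e:jack} with pseudo-values $\hat\psi_i-(2a-1)\hat C^T(X_i-\bar X_a)$. This is the augmentation of \cite{Tsiatis}, carried out without deriving an influence function.

\section{Discussion}

The jackknife proposed for conditional mean imputation in \cite{W} remains valid far beyond linear analyses, provided that the analysis itself is averaged over the imputation distribution. Theorem~\ref{t:iff} identifies exactly when its validity is universal, and Corollary~\ref{c:thin} shows that this condition can always be arranged.

The bootstrap has no such guarantee. Consider a difference in means of a continuous outcome which is doubled whenever two records are tied. Ties have probability zero in the trial, so the analysis has zero remainder and the jackknife is consistent. A bootstrap sample repeats a completer with probability tending to one, so its standard error is twice too large. The example is artificial, but it shows that the usual ranking of the two methods by generality need not survive imputation.

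The results have limitations. They are asymptotic, and we report no simulations. The bound $r_n^2/\gamma_0$ suggests slow convergence when a rough analysis is combined with very little missing information. The imputation model must be parametric, so donor-based and machine-learning imputations are not covered. The overlap condition fails if observed scores are integers and imputed scores are left unrounded. Finally, $\theta$ is the intended estimand only if the imputation assumptions hold. Our results concern the repeated-sampling variance, and do not decide whether an information-anchored variance is preferable for a given purpose \cite{CCK,Cro}.

\appendix
\section{Appendix: Additional details on Monte Carlo computation}

For a general analysis, $G$ must be approximated by simulation. If every jackknife replicate is imputed independently, the number $M$ of imputations must greatly exceed the number of replicates \cite{RBB}. A single shared set of imputations can suffice with much smaller $M$.

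Let $\tilde G(\beta)$ be the average of $T$ over $M$ data sets imputed at $\beta$, and put $\tilde\theta=\tilde G(\hat\beta)$. Let $t_i$ be the average of $T_{(-i)}$ over the same $M$ data sets used for $\tilde\theta$, with group mean $\bar t_a$. With $e_k$ the $k$th unit vector, put
\[
\tilde D_k=\sqrt n\{\tilde G(\hat\beta+e_k/\sqrt n)-\tilde\theta\},\qquad
\tilde\psi_i=(n_a-1)\{\bar t_a-t_i+\tilde D(\bar\beta_a-\hat\beta_{(-i)})\}.
\]
Let $J=\sum_a\sum_{i\in a}(T_{(-i)}-\bar T_a)^2$ be the complete-data jackknife sum of squares, where $\bar T_a$ is the mean of $T_{(-i)}$ over $i\in a$. Put $\kappa_n=1+\{E(nJ)^2\}^{1/2}$.

\begin{proposition}
Assume (A1)--(A3), $\Delta_n\to0$ and $n^2E(T-\theta)^4=O(1)$. If $M/\kappa_n\to\infty$, the conclusions of Theorem~\ref{t:main} hold for $\tilde\theta$, the $\tilde\psi_i$, and the standard error \eqref{e:jack} computed from them.
\end{proposition}

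\begin{proof}
Let $Y\ge0$ be a function of the completed data, and let $\beta$ be a function of the observed data with $|\beta-\beta^*|=O_P(n^{-1/2})$. By (A1) and the Cauchy--Schwarz inequality, with probability tending to one,
\[
E_\beta(Y\mid O)\le\exp\Big\{\tfrac12|\beta-\beta^*|^2\sum_jb(O_j)^2\Big\}E(Y^2\mid O)^{1/2}=O_P\{(EY^2)^{1/2}\}.
\]
Taking $Y=n(T-\theta)^2$ gives $\tilde G(\beta)-G(\beta)=O_P\{(nM)^{-1/2}\}$ at each of the $p+1$ parameter values used. Hence $\sqrt n(\tilde\theta-\hat\theta)=o_P(1)$, and $\tilde D\to D$ by \eqref{e:one}.

Next, $\bar t_a-t_i$ is an average of $M$ conditionally independent copies of $\bar T_a-T_{(-i)}$. The conditional expectation of $n$ times the sum of its squared Monte Carlo errors over $i$ is therefore at most $E_{\hat\beta}(nJ\mid O)/M=O_P(\kappa_n/M)$. Apply \eqref{e:two} with $\beta_i=\hat\beta$ for all $i$. It shows that $(n_a-1)(\bar t_a-t_i)$ approximates $m(O_i)$ in empirical mean square. By (A2), the remaining term of $\tilde\psi_i$ approximates $D\xi(O_i)$ in the same sense.
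\end{proof}

For quantiles, the spacing bound of Section~\ref{s:app} gives $\kappa_n=O(1)$, so $M$ may tend to infinity arbitrarily slowly. For any analysis whose leave-one-out versions also satisfy the fourth-moment bound, $\kappa_n=O(n)$.

\end{document}
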